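\documentclass[twocolumn,secnumarabic,amssymb,nobibnotes,floatfix,aps,pre]{revtex4-1}
\usepackage{amsmath}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Minimal thermal reservoirs for the canonical distribution at phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The canonical distribution is usually derived for an infinite reservoir.
Griffin, Matty, and Swendsen studied numerically how well it describes $N$ particles that have exchanged energy with $N_E$ harmonic oscillators.
Their scaling law for the error failed at phase transitions, and the reservoir size needed there was left undetermined.
We determine it.
For the two-dimensional $q$-state Potts model at its first-order transition, with any $q\ge5$, the state of the system can be made canonical in trace distance if and only if $N_E/N^{3/2}\to\infty$.
For $N\ll N_E\ll N^{3/2}$, the smallest attainable distance tends to $1/(q+1)$.
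Two such samples sharing one reservoir require $N_E\gg N^2$, and the critical Ising model requires $N_E\gg N\ln N$.
We also derive both missing scaling laws, with their amplitudes.
The main step is a proof that the Potts energy distribution consists of two Gaussian peaks with exponentially small tails for every $q\ge5$, and not only for large $q$.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Since the work of Gibbs, the canonical distribution has been justified by placing a system in contact with a much larger one.
Griffin, Matty, and Swendsen asked how much larger the second system must be~\cite{GMS}.
For $N$ particles and a reservoir of $N_E$ oscillators, they computed the Euclidean distance $\delta$ between the true and the canonical energy distributions.
Away from phase transitions they found $\delta=\tilde\delta(N/N_E)N^{3/4}/N_E$, and concluded that even a reservoir much smaller than the system is adequate.
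Their work leaves two problems.
\begin{enumerate}
\item
The scaling law failed at the Ising critical point and at the first-order transition of the twelve-state Potts model.
In the second case they concluded that the reservoir must be larger than the system, but not by how much.
\item
The distance $\delta$ is small for any two broad distributions, even if they do not overlap.
A small $\delta$ does not show that two states are hard to tell apart.
\end{enumerate}

The second problem is removed by using the trace distance, for which two kinds of results are known.
For independent particles, Diaconis and Freedman found the exact asymptotic distance, which vanishes only if $N_E\gg N$~\cite{DF87,DF88}.
For an arbitrary system, Riera, Gogolin, and Eisert bounded it by a quantity of order $\|H_S\|^2/N_E$, so that $N_E\gg N^2$ is sufficient~\cite{RGE}.
Finite reservoirs at first-order transitions have also been studied by simulation~\cite{CH} and at the level of large deviations~\cite{CETT}.
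We know of no earlier determination of the size that is necessary and sufficient at such a transition.

Our main result is that this size is
\begin{equation}\label{main}
N_E\gg N^{3/2}
\end{equation}
for the square-lattice Potts model with any $q\ge5$.
The exponent has a simple origin.
The latent heat changes the temperature of the reservoir by an amount of order $N/N_E$.
Tuning the total energy can restore the weights of the two phases, but cannot give both the correct temperature.
Since a pure phase detects temperature changes of order $N^{-1/2}$, we need $N/N_E\ll N^{-1/2}$.

This argument does not establish sufficiency.
A finite reservoir also favors phase-separated states, by a factor whose logarithm is of order $N^2/N_E$, and it must be shown that they remain rare.
The familiar double-Gaussian form of the energy distribution~\cite{CLB} has been justified by contour expansions for large $q$~\cite{BKM}, but these do not reach $q=12$.
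For all $q>4$ it is known that the transition is discontinuous~\cite{DGHMT} and that the dynamics on the torus has a bottleneck~\cite{GL}.
Interfaces have also been controlled in planar domains~\cite{DGO,SS}.
We supply the estimate needed for periodic boundaries, using reflections to turn a long interface into a closed droplet.

The next section defines the distributions and collects the properties of the reservoir.
Section~\ref{section_SHO} treats a single energy peak, and Section~\ref{section_Ising} applies the result to the Ising model.
Section~\ref{section_first_order} derives Eq.~(\ref{main}) and the size of the error on either side of it.
Section~\ref{section_Potts} proves the properties of the Potts model on which this rests.
All numerical data are quoted from Ref.~\cite{GMS}.

\section{Joint distribution of a system and a finite reservoir}
\label{section_joint}

We use the model of Ref.~\cite{GMS}.
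The interaction energy is neglected, and all states with total energy $E_T$ are equally likely.
The oscillator quantum is the unit of energy, zero-point energies are dropped, and the system has integer energies $E$ with degeneracies $\omega_S(E)$.
The true and the canonical distributions are
\begin{align}
P_S(E)&\propto\omega_S(E)\binom{E_T-E+N_E-1}{N_E-1},\\
P_C(E)&=\omega_S(E)e^{-\beta E}/Z ,
\end{align}
with $P_S(E)=0$ for $E>E_T$. Canonical averages are written $\langle\cdot\rangle$.
We compare the distributions through
\begin{equation}
\delta^2=\sum_E(P_S-P_C)^2,\qquad
D=\frac12\sum_E|P_S-P_C| .
\end{equation}
Both states are uniform within each level, so $D$ is their trace distance.
It is the largest difference they predict for the probability of any measurement outcome.
In contrast, $\delta^2\le\max P_S+\max P_C$ whatever the overlap.
For a given $\beta>0$, let $D_{\min}$ be the infimum of $D$ over $E_T$.

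All limits are taken as $N\to\infty$, with $N_E\ge2$ any function of $N$.
We write $A\ll B$ if $A/B\to0$ and $A\simeq B$ if $A/B\to1$.
The positive constants $c$ and $K$ do not depend on the sizes and may change from line to line.

The ratio $R=P_S/P_C$ equals $e^f/\langle e^f\rangle$, where
\begin{equation}
f(E)=\beta E+\sum_{j=1}^{N_E-1}\ln(E_T-E+j)+\text{const}
\end{equation}
for real $E<E_T+1$, and $f=-\infty$ otherwise.
The function $f$ is strictly concave.
We denote the position of its maximum by $E_*$ and set $f(E_*)=0$.
Define
\begin{equation}
x=\frac1{e^\beta-1},\qquad V=N_E\,x(1+x),
\end{equation}
so that $V$ is the canonical variance of the reservoir energy.
Comparing the sums in $f'$ and $f''$ with integrals gives $E_*=E_T-N_Ex+O(1)$ and
\begin{equation}\label{R1}
f''(E)=-\frac1V\left[1+O\!\left(\frac{1+|E-E_*|}{V}\right)\right]
\end{equation}
for $|E-E_*|\le cV$. Since $f'$ is strictly decreasing, it follows that
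\begin{equation}\label{R2}
|f'(E)|\ge c\min\{1,|E-E_*|/V\}.
\end{equation}
Changing $E_T$ translates $f$ in unit steps.
We use nothing else about the reservoir, so the results apply to any reservoir with these properties.

Let $g(z)=e^{-z^2/2}/\sqrt{2\pi}$, and let the energies have spacing $h$.
We say that $P_C$ has a \emph{Gaussian peak} with weight $w>0$, center $\bar E$, and width $\sigma\to\infty$ if
\begin{equation}\label{peak}
\frac\sigma hP_C(E)-w\,g(z)\to0,\qquad z=\frac{E-\bar E}\sigma,
\end{equation}
uniformly for bounded $z$.
The peak is \emph{lost} if $\sum_{|z|\le A}\min\{P_S,P_C\}\to0$ for every $A$.
Since $1-D=\sum_E\min\{P_S,P_C\}$, the loss of a peak implies $\liminf D\ge w$.

\begin{lemma}\label{slope}
(a) If a Gaussian peak is not lost, then along a subsequence there is an energy $E=\bar E+O(\sigma)$ at which $\ln R$ and $\sigma f'$ are bounded.
(b) If $D\to0$, then $\ln R\to0$ and $\sigma f'\to0$ at $\bar E+\sigma z$, for every fixed $z$.
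\end{lemma}

To prove (a), let the overlap in $|z|\le A$ be at least $\varepsilon$.
Energies with $R<\varepsilon/3$ contribute at most $\varepsilon/3$ to it.
So do those with $R>3/\varepsilon$, because $\langle R\rangle=1$.
By Eq.~(\ref{peak}), at least $c\sigma$ levels remain.
Choose three of them, separated by distances of order $\sigma$.
Concavity bounds $f'$ at the middle one by the slopes of the two chords.

In case (b), $\langle|R-1|\rangle\to0$.
Every fixed interval of $z$ therefore contains points at which $\ln R\to0$.
We take two such points on each side of $z$ and again compare with the chords.

\section{Canonical and joint distributions for a single peak (simple harmonic oscillators)}
\label{section_SHO}

We say that $P_C$ has a \emph{single peak} if Eq.~(\ref{peak}) holds with $w=1$, uniformly in all $z$, and $\langle e^{a|z|}\rangle\le K$ for some $a>0$.
The following result prepares for the Ising model.
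For independent particles, its statement about $D$ is due to Diaconis and Freedman~\cite{DF87,DF88}.

\begin{result}\label{single}
Let $P_C$ have a single peak, and let $r=\sigma^2/V$.
Then $D_{\min}\to0$ if and only if $r\to0$.
If $r$ is bounded and $E_*=\bar E+O(1)$, then
\begin{align}
\delta^2&\simeq\frac{h\,B(r)}{2\sqrt\pi\,\sigma},\label{delta1}\\
B(r)&=1+\sqrt{1+r}-2\sqrt{\frac{2+2r}{2+r}},\\
D&\simeq\operatorname{erf}\sqrt{\frac{(1+r)\ln(1+r)}{2r}}
-\operatorname{erf}\sqrt{\frac{\ln(1+r)}{2r}}.\label{D1}
\end{align}
For small $r$, $B\simeq3r^2/16$ and $D\simeq r/\sqrt{2\pi e}$.
\end{result}

If $D\to0$, Lemma~\ref{slope}(b) and Eq.~(\ref{R2}) place both $\bar E$ and $\bar E+\sigma$ within $o(V/\sigma)$ of $E_*$.
Hence $r\to0$.

For the remaining statements we may assume that $r$ converges.
Equation~(\ref{R1}) gives $f=-rz^2/2+o(r)$ for bounded $z$, and $0\le1-e^f\le Kr(1+z^2)$ for all $z$.
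If the limit of $r$ is positive, $R$ is bounded and tends to $\sqrt{1+r}\,e^{-rz^2/2}$, which crosses $1$ at $z^2=\ln(1+r)/r$.
If the limit is zero, $(R-1)/r\to(1-z^2)/2$, with the bound $K(1+z^2)$.
In both cases we can pass to the limit in
\begin{equation}\label{averages}
D=\tfrac12\langle|R-1|\rangle,\qquad\delta^2=\langle P_C\,(R-1)^2\rangle ,
\end{equation}
and the Gaussian integrals give the stated formulas.

A system of oscillators has a single peak, by the local limit theorem for independent variables.
Here $h=1$, $\sigma^2=Nx(1+x)$, and $r=N/N_E$.
The scaling function of Ref.~\cite{GMS} is therefore
\begin{equation}\label{scaling}
\tilde\delta(r)=\frac{\sqrt{B(r)}}{r\,[4\pi x(1+x)]^{1/4}} .
\end{equation}
Table~\ref{table_SHO} shows that this reproduces the published values.
It also shows that a reservoir 1000 times smaller than the system gives $D\approx0.93$, although $\delta\to0$.

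\begin{table}[htb]
\caption{Oscillators with $x=1$. The second column gives the entries for the largest systems in Table~II of Ref.~\cite{GMS}.}
\begin{center}
\begin{tabular}{c|c|c|c}
$N/N_E$&$\tilde\delta$, Ref.~\cite{GMS}&$\tilde\delta$, Eq.~(\ref{scaling})&$D$, Eq.~(\ref{D1})\\
\hline
0.01&0.19267&0.19267&0.0024\\
0.1&0.18649&0.18649&0.023\\
1&0.14459&0.14459&0.17\\
10&0.05665&0.05665&0.52\\
100&0.01282&0.01282&0.80\\
1000&0.00246&0.00244&0.93
\end{tabular}
\end{center}
\label{table_SHO}
\end{table}

\section{Canonical and joint distributions for the Ising model (second-order transition)}
\label{section_Ising}

From now on the system is the $q$-state Potts model on an $L\times L$ torus, with $N=L^2$.
Its energy is $E=-M$, where $M$ is the number of bonds joining equal spins.
The transition is at $\beta_c=\ln(1+\sqrt q)$~\cite{BDC}.
The Ising model is the case $q=2$, for which $h=2$. For $q\ge3$ we have $h=1$.

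At any fixed $\beta$,
\begin{equation}\label{char}
|\langle e^{i\theta E}\rangle|\le e^{-cN\theta^2},\qquad|\theta|\le\pi/h .
\end{equation}
This follows by conditioning, as in Ref.~\cite{DT}.
Choose $\lfloor L/4\rfloor^2$ nonadjacent $3\times3$ blocks and fix all other spins.
The block energies are then independent.
Each takes two values differing by $h$, both with probability at least $c$: give the neighbors of the central site the colors $1,2,2,2$, and change the central color from $1$ to $\min\{q,3\}$.
Each block thus contributes a factor of modulus at most $e^{-c\theta^2}$.

\subsection{Away from the critical point}

For $\beta\ne\beta_c$ there is a single peak with $\sigma^2$ proportional to $N$ (Section~\ref{section_away}).
The condition is $N_E\gg N$, as for oscillators.

\subsection{At the critical point}

\begin{result}\label{ising}
For the critical Ising model, $D_{\min}\to0$ if and only if $N_E\gg N\ln N$.
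Result~\ref{single} applies with $\bar E=-(1+1/\sqrt2)N$ and $\sigma^2=N\ln N/\pi$.
In particular, for $N_E\gg N\ln N$ and $E_*=\bar E+O(1)$,
\begin{equation}\label{delta_Ising}
\delta\simeq\frac{\sqrt3}{2\pi(1+\sqrt2)}\,\frac{(N\ln N)^{3/4}}{N_E}.
\end{equation}
\end{result}

We must show that there is a single peak.
The variance is known from Ref.~\cite{FF}, and central limit theorems for the critical energy were proved in Refs.~\cite{DeConinck,Jiang}.
We need the local form.

The exact partition function is~\cite{Kaufman,MW}
\begin{equation}
Z=2^{N-1}e^{\beta N}(\sinh\beta)^{N/2}
\left[\Pi_1+\Pi_2+\Pi_3+\mu\Pi_0\right],
\end{equation}
where $\mu=(\sinh\beta-1)/\sqrt{\sinh\beta}$ and
\begin{equation}
\Pi_j=\prod_{k\ne0}(\mu^2+\epsilon_k)^{1/2},\quad
\epsilon_k=2-\cos k_1-\cos k_2 .
\end{equation}
The four products run over periodic or antiperiodic momenta in each direction, and $j=0$ is periodic in both.
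Since $1/\epsilon_k=2/|k|^2+O(1)$, all four sets of momenta satisfy
\begin{equation}\label{sums}
\sum_{k\ne0}\epsilon_k^{-1}=\frac{\sigma^2}2+O(N),\qquad
\sum_{k\ne0}\epsilon_k^{-2}\le KN^2 .
\end{equation}
For small complex $t=\beta-\beta_c$, both $\mu$ and $\ln\sinh\beta$ equal $\sqrt2\,t+O(t^2)$. Therefore
\begin{equation}\label{mgf}
\langle e^{-t(E-\bar E)}\rangle
=e^{O(N|t|^2)}\Big[\sum_{j=1}^3\alpha_jQ_j+\alpha_0L\mu Q_0\Big],
\end{equation}
where $Q_j=\prod_{k\neq0}(1+\mu^2/\epsilon_k)^{1/2}$.
The $\alpha_j$ are positive and independent of $t$, and $\alpha_1+\alpha_2+\alpha_3=1$.
At $t=-1/L$, Eq.~(\ref{sums}) shows that the ratios $Q_j/Q_0$ are bounded.
Positivity of $Z$ there implies $\alpha_0\le K$.

For $t=\xi/\sigma$ with fixed complex $\xi$, we have $Q_j\to e^{\xi^2/2}$ and $L\mu\to0$.
Equation~(\ref{mgf}) then tends to $e^{\xi^2/2}$, which also gives the exponential moment.

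Next take $t=i\theta$ with $|\theta|\le(\ln L)^{1/4}/L$, so that $\theta^4N^2=o(\theta^2\sigma^2)$.
The inequality $|1+y|\le\exp(\operatorname{Re}y+|y|^2/2)$ and Eq.~(\ref{sums}) give
\begin{equation}
|\langle e^{i\theta E}\rangle|\le K(1+\sigma|\theta|)e^{-\sigma^2\theta^2/4}.
\end{equation}
By Eq.~(\ref{char}), the remaining values of $\theta$ contribute at most $K\sqrt{\ln L}\,e^{-c\sqrt{\ln L}}\to0$ to $\sigma\int|\langle e^{i\theta E}\rangle|\,d\theta$.
Fourier inversion and dominated convergence now give Eq.~(\ref{peak}) uniformly.
Finally, Eq.~(\ref{delta_Ising}) is Eq.~(\ref{delta1}) with $V=N_E(1+\sqrt2)/2$.

The amplitude in Eq.~(\ref{delta_Ising}) is $0.114$.
The last row of Table~VI of Ref.~\cite{GMS} gives $0.129$, $0.120$, and $0.118$ for $L=8$, $16$, and $32$.

\section{Canonical and joint distributions for first-order transitions (Potts model with $q\ge5$)}
\label{section_first_order}

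Away from the transition there is again a single peak, and the condition is $N_E\gg N$.
We turn to the transition itself.

\subsection{At phase coexistence}

Let $E_i=e_iN$ for $i=1,2$, with latent heat $\ell=e_2-e_1>0$.
We say that $P_C$ has a \emph{double peak} if the spectrum lies in $|E|\le KN$ and two further conditions hold.
First, uniformly in the integer $E$,
\begin{equation}\label{T1}
\sqrt N\,P_C(E)=\sum_{i=1}^2\frac{w_i}{s_i}\,
g\!\left(\frac{E-E_i}{s_i\sqrt N}\right)+o(1),
\end{equation}
with $s_i,w_i>0$ and $w_1+w_2=1$.
Second, for some $a>0$,
\begin{equation}\label{T2}
\langle e^{aY}\rangle\le K,\qquad Y=\min_i|E-E_i|/\sqrt N .
\end{equation}
The second condition controls the phase-separated states.

\begin{result}\label{potts}
Let $q\ge5$ and $N(\beta-\beta_c)\to u$, with $u$ finite.
Then the Potts model has a double peak, with $w_1/w_2=qe^{u\ell}$.
\end{result}

This is proved in Section~\ref{section_Potts}, where $e_i$ and $s_i$ are identified.
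To state its consequences, define
\begin{equation}
\lambda=\frac{\ell N^{3/2}}{2V}
\end{equation}
and
\begin{equation}
\Psi(\lambda)=1-\max_{w'}\sum_i\int\min\{w_ig(z),w_i'g(z-\lambda s_i)\}\,dz .
\end{equation}
The maximum is over nonnegative weights with $w_1'+w_2'=1$.
We have $\Psi(\lambda)>0$ for $\lambda>0$, and $\Psi(\infty)=1$.

\begin{result}\label{double}
Let $P_C$ have a double peak.
Then $D_{\min}\to0$ if and only if $N_E\gg N^{3/2}$. More precisely:

(a) If $\lambda\to0$, the choice $E_*=(E_1+E_2)/2+O(1)$ gives
\begin{align}
D&\simeq D_{\min}\simeq\frac{w_1s_1+w_2s_2}{\sqrt{2\pi}}\;\frac{\ell N^{3/2}}{2V},\label{D2}\\
\delta&\simeq\left(\frac{w_1^2s_1+w_2^2s_2}{4\sqrt\pi}\right)^{1/2}\frac{\ell N^{5/4}}{2V}.\label{delta2}
\end{align}

(b) If $\lambda\to\lambda_0\in(0,\infty]$, then
\begin{equation}\label{crossover}
\liminf D_{\min}\ge\min\{w_1,w_2,\Psi(\lambda_0)\}.
\end{equation}
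If also $N_E\gg N$, and either $\lambda_0<a$ or $\Psi(\lambda_0)\ge\min\{w_1,w_2\}$, then $D_{\min}$ converges to the right side.
\end{result}

Results~\ref{potts} and \ref{double} give Eq.~(\ref{main}).
They also show that $D_{\min}\to1/(q+1)$ at $\beta_c$ throughout the range $N\ll N_E\ll N^{3/2}$.

Equation~(\ref{delta2}) is the second scaling law missing from Ref.~\cite{GMS}.
The last row of Table~VIII of that paper gives $N_E\delta=81$, $430$, and $2529$ for $L=8$, $16$, and $32$.
Dividing by $N^{5/4}$ gives $0.449$, $0.420$, and $0.437$.
We compare only the exponent, since the comparison temperature was fitted in those computations.

\subsection{Lower bound on the distance}

Let $E_T$ be chosen arbitrarily, and pass to subsequences as needed.
If either peak is lost, then $\liminf D\ge\min\{w_1,w_2\}$.

Otherwise, Lemma~\ref{slope}(a) provides a point in each peak at which $\ln R=O(1)$ and $f'=O(N^{-1/2})$.
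By Eq.~(\ref{R2}), both points lie within $KV/\sqrt N$ of $E_*$.
Their separation is of order $N$, so $V\ge cN^{3/2}$ and $\lambda$ is bounded.
The whole spectrum then lies within $O(V/\sqrt N)$ of $E_*$.
Throughout the spectrum, Eq.~(\ref{R1}) gives $f'=O(N^{-1/2})$ and
\begin{equation}\label{curvature}
f''=-\frac{1+O(N^{-1/2})}V .
\end{equation}
In particular, $b_i=\ln R(E_i)$ is bounded.

The average of $f'$ between $E_1$ and $E_2$ is $(b_2-b_1)/\ell N$.
Integrating Eq.~(\ref{curvature}), we find for bounded $y$ that
\begin{equation}\label{local}
\ln R(E_i+y\sqrt N)=b_i\pm\lambda y
+O\!\left(\frac{\lambda+|b_2-b_1|}{\sqrt N}\right),
\end{equation}
with the upper sign for $i=1$.
Near $E_i$, therefore, $P_S$ tends to a Gaussian displaced by $\lambda_0s_i$ standard deviations.
Its weight is
\begin{equation}\label{weights}
w_i'=w_i\lim e^{b_i+\lambda^2s_i^2/2},
\end{equation}
and $w_1'+w_2'\le1$.
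The overlap of $P_S$ and $P_C$ outside the peaks is negligible by Eq.~(\ref{T2}), so $\liminf D\ge\Psi(\lambda_0)$.
This proves Eq.~(\ref{crossover}), and with it the necessity of $N_E\gg N^{3/2}$.

\subsection{Optimal choice of the total energy}

First let $\lambda_0>0$ and $V\gg N$, and take $E_*=E_i+O(1)$.
Then $e^f\le1$ everywhere, $e^f\to1$ on peak $i$, and $e^f\to0$ on the other peak.
Hence $D\to1-w_i$, and the value $\min\{w_1,w_2\}$ is attained.

Next let $\lambda$ be bounded and $E_*=(E_1+E_2)/2+\tau$, with $\tau=O(N)$.
Equation~(\ref{R1}) gives Eq.~(\ref{curvature}), and hence Eq.~(\ref{local}). It also gives
\begin{equation}\label{tuning}
b_2-b_1=\tau\ell N/V+O(\lambda^2).
\end{equation}
A unit step in $E_T$ changes $b_2-b_1$ by $O(N/V)$.
For $0<\lambda_0<a$ we can therefore give $b_2-b_1$ any prescribed limit, using $\tau=O(\sqrt N)$.
A concave function lies below its tangents, so
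\begin{equation}
e^{f(E)-f(E_1)}\le Ke^{(\lambda_0+o(1))Y}.
\end{equation}
By Eq.~(\ref{T2}), this is uniformly integrable, and no probability escapes from the peaks.
The weights in Eq.~(\ref{weights}) thus sum to one and can be given any ratio.
The value $\Psi(\lambda_0)$ is attained, which completes part (b).

For part (a), take $\tau=O(1)$, so that $b_2-b_1=o(\lambda)$.
Since $|f'|\le K\lambda/\sqrt N$ on the spectrum, $|f(E)-f(E_1)|\le K\lambda(1+Y)$.
It follows that $(e^{f(E)-f(E_1)}-1)/\lambda$ tends to $\pm y$ on the peaks and is bounded by $Ke^{aY/4}$.
The limit has zero average, so the same statements hold for $(R-1)/\lambda$.
Equations~(\ref{averages}), (\ref{T1}), and (\ref{T2}) now give the stated values of $D$ and $\delta$, using $\int|z|g\,dz=\sqrt{2/\pi}$ and $\int z^2g^2dz=1/(4\sqrt\pi)$.

It remains to show that no other $E_T$ does better.
Suppose that $D=O(\lambda)$.
Then neither peak is lost, Eq.~(\ref{local}) holds, and $b_i\to0$ by Lemma~\ref{slope}(b).
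With $\gamma=\max\{\lambda,|b_1|,|b_2|\}$, we have $R-1=b_i\pm\lambda y+o(\gamma)$ for bounded $y$.
The limiting peaks are symmetric, and
\begin{equation}
|b+\lambda y|+|b-\lambda y|=2\max\{|b|,\lambda|y|\}.
\end{equation}
This shows first that $D\ge c\gamma$, so that the error term is $o(\lambda)$.
It then shows that Eq.~(\ref{D2}) is a lower bound. Result~\ref{double} is proved.

The tuning of $E_T$ is essential.
If $E_T$ is the sum of the canonical average energies, then $\tau=(w_2-w_1)\ell N/2+o(N)$.
Unless $w_1=w_2$, Eq.~(\ref{tuning}) and Lemma~\ref{slope}(b) show that this choice requires $N_E\gg N^2$.

\subsection{Two samples sharing one reservoir}

Let the system consist of two uncoupled Potts lattices at $\beta_c$.
Convolving Eq.~(\ref{T1}) with itself gives three Gaussian peaks with spacing $\ell N$.
If $D\to0$, then $\ln R$ and $f'$ tend to zero at all three centers.
By Eqs.~(\ref{R2}) and (\ref{R1}), the second difference of $\ln R$ over the centers is $\simeq-\ell^2N^2/V$, so $V\gg N^2$.
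Conversely, if $V\gg N^2$ and $E_*=O(N)$, then $f\to0$ uniformly on the spectrum.

The pair can therefore be made canonical if and only if $N_E\gg N^2$.
The general sufficient condition of Ref.~\cite{RGE} cannot be improved, even for nearest-neighbor interactions.

\section{Energy distribution of the Potts model}
\label{section_Potts}

We now prove Result~\ref{potts}.
It is enough to take $\beta=\beta_c$.
A shift of order $1/N$ multiplies $P_C$ by a bounded factor, which tends to a multiple of $e^{-ue_i}$ on peak $i$.
Distances are measured in the maximum norm, and diameters are measured after lifting from the torus to the plane.

\subsection{Random-cluster representation}

Given the spins, open each bond between equal spins independently, with probability $p=1-e^{-\beta}$~\cite{ES}.
On a finite graph $G$, the set $\eta$ of open bonds has the law
\begin{equation}
\phi_G(\eta)\propto[p/(1-p)]^{|\eta|}q^{k(\eta)},
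\end{equation}
where $k(\eta)$ is the number of clusters.
At $\beta_c$, $p/(1-p)=\sqrt q$. We write $\phi$ for the measure on the torus.

We use the following standard facts~\cite{Grimmett}.
Conditioning bonds to be closed is equivalent to deleting them.
Increasing events are positively correlated, and they become more likely when bonds are added to $G$ or conditioned to be open.
Changing one bond changes a probability by a bounded factor.
As $G$ increases to the infinite square lattice, $\phi_G$ increases to the translation-invariant free measure $\phi^0$.

For $q>4$, the critical free and wired measures differ (Theorem~1.2 of Ref.~\cite{DGHMT}), and this implies (Theorem~3 of Ref.~\cite{DST})
\begin{equation}\label{decay}
\phi^0(0\text{ is connected to distance }n)\le e^{-cn}.
\end{equation}
The same bound then holds for every $\phi_G$ with $G$ in the square lattice.
Since the free and wired measures are ordered, distinct, and dual to each other, the density $\rho$ of open bonds in $\phi^0$ is less than $1/2$.

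The dual configuration $\eta^*$ consists of the dual bonds that cross closed bonds.
Let $\nu\in\{0,1,2\}$ be the number of independent directions in which $\eta$ winds around the torus.
Euler's formula reads $k(\eta)-k(\eta^*)=N-|\eta|+\nu-1$, and gives
\begin{equation}\label{duality}
\phi(\eta)=q^{\nu-1}\phi(\eta^*).
\end{equation}

Equation~(\ref{decay}) can be transferred to bounded clusters on the torus.
Let $\mathcal C$ be the union of the clusters that meet a given set of sites.
Let $C$ be a possible value of $\mathcal C$, such that all bonds touching $C$ lie in a box $\Lambda$ that does not wrap around the torus. Then
\begin{equation}\label{domination}
\phi(\mathcal C=C)\le\phi_\Lambda(\mathcal C=C).
\end{equation}
Indeed, the event requires all bonds leaving $C$ to be closed, which is at least as likely under $\phi_\Lambda$ as under $\phi$.
Given this, the bonds within $C$ have the same law in both measures.

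Sum Eq.~(\ref{domination}) over the clusters of each site, and use Eq.~(\ref{duality}) for dual clusters.
The probability that some open or dual cluster has diameter between $n$ and $L/4$ is then at most
\begin{equation}\label{droplet}
KNe^{-cn}.
\end{equation}

\subsection{Absence of long interfaces}

Equation~(\ref{droplet}) does not exclude the coexistence of an open and a dual cluster that are both as large as the torus.
For this we use reflection positivity, which Koteck\'y and Shlosman applied to the Potts model with large $q$~\cite{KS}.

Let $\vartheta$ be the reflection in a horizontal or vertical line with integer or half-integer coordinate.
It fixes two lines, which divide the torus into halves.
Fix the spins on these lines and the states of the bonds whose midpoints lie on them.
The joint weight of spins and bonds is then a product of mirror-image factors for the two halves and a factor for each bond that crosses a line.
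The latter is constant for a closed bond and proportional to a Kronecker delta for an open bond.
Both kernels are positive semidefinite.
Hence $\phi[X\,\vartheta X]\ge0$ for any real function $X$ of the bonds with midpoints in one closed half.
For events of this kind, the Schwarz inequality gives
\begin{equation}\label{RP}
\phi(A)^2\le\phi(A\cap\vartheta A).
\end{equation}

Interfaces are drawn on the medial lattice, whose vertices are the bond midpoints and whose edges are the steps $(\pm\frac12,\pm\frac12)$.
Through each midpoint passes either an open bond or an open dual bond.
If it is horizontal, we join the two upper medial edges to each other, and likewise the two lower ones.
If it is vertical, we join the left pair and the right pair.
This divides the medial edges into loops, each with an open cluster on one side and a dual cluster on the other.
An \emph{arc} is a sequence of distinct consecutive edges of a loop.

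\begin{lemma}\label{interface}
For integers $n\le L/8$, the probability that there is an arc of diameter at least $n$ is at most $KN^3e^{-cn}$.
\end{lemma}

To prove this, follow such an arc until its diameter equals $n$, and take its bounding rectangle.
Up to lattice symmetries, the rectangle has width $n$, and the arc touches the bottom side at a distance of at least $n/2$ from the left side.
Put the origin at the lower left corner.
Part of the arc then runs within $[0,n]^2$ from a vertex $\mathbf u=(0,y_0)$ to a vertex $\mathbf v=(x_0,0)$, with $x_0\ge n/2$.

Let $A$ be the event that such an arc exists, for a specified square, endpoints, and first and last edges.
There are at most $KNn^2$ such events.
Let $\vartheta_1$ and $\vartheta_2$ be the reflections in the two axes.
Applying Eq.~(\ref{RP}) twice,
\begin{equation}\label{four}
\phi(A)^4\le\phi(A\cap\vartheta_1A\cap\vartheta_2A\cap\vartheta_1\vartheta_2A).
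\end{equation}

On the event on the right there is one arc in each quadrant.
The four arcs have no edge in common, because every medial edge lies in only one quadrant.
They need not be mirror images, but their first and last edges are.

No arc passes through $\mathbf u$, $\mathbf v$, or an image of these, except to end there.
To see this, note that at most two of the medial edges at such a vertex lie in a given quadrant.
If the quadrant contains the vertex, its arc ends there and uses one of them, whereas a passage would need two more.

We may therefore change the bonds at these vertices, of which there are at most four, without destroying the arcs.
Choose the horizontal state at $\mathbf u$ and its image, and the vertical state at $\mathbf v$ and its image.
Each end is now joined to its mirror image, and the four arcs form a closed loop in $[-n,n]^2$.
This remains true when $y_0=0$.

The loop has diameter at least $n/2$.
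The cluster along its inner side therefore has diameter between $n/2-1$ and $2n\le L/4$.
Changing four bonds costs a bounded factor, so Eqs.~(\ref{droplet}) and (\ref{four}) give $\phi(A)^4\le KNe^{-cn}$.
Summing over the events $A$ proves the lemma.

Let $\mathcal D_n$ be the event that all open clusters have diameter less than $n$, and $\mathcal O_n$ the same event for dual clusters.
If all arcs have diameter less than $n$, the outermost loops bound disjoint disks.
Their complement is connected and belongs to a single open or dual cluster.
All clusters of the other type lie inside the disks, so $\mathcal D_n$ or $\mathcal O_n$ occurs.

Duality exchanges these two events, and they have $\nu=0$ and $\nu=2$, respectively.
Equation~(\ref{duality}) gives $\phi(\mathcal O_n)=q\,\phi(\mathcal D_n)$, and therefore
\begin{equation}\label{sectors}
\phi(\mathcal D_n)=\frac1{q+1}+O(N^3e^{-cn}).
\end{equation}
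It also shows that $2N-|\eta|$ conditioned on $\mathcal O_n$ has the same law as $|\eta|$ conditioned on $\mathcal D_n$.
We only need to study $\mathcal D_n$.

\subsection{Fluctuations with free boundaries}

We recall a standard coupling.
Let $G'$ be a finite subgraph of the square lattice, and obtain $G$ by deleting bonds that each touch a set of sites $U$.
Reveal the bonds one at a time in both measures, keeping $\eta\subset\eta'$.
Always choose a bond that touches $U$ or a site already connected to $U$ in $\eta'$.
When none is left, the explored region is surrounded by bonds that are closed in both configurations, and the remaining bonds can be chosen identically.
Thus $\eta$ and $\eta'$ differ only on bonds touching the $\eta'$-clusters of $U$.

Let $X_F$ be the number of open bonds in a set $F$.
The coupling and Eq.~(\ref{decay}) have three consequences.
\begin{enumerate}
\item[(i)] $0\le\phi_{G'}[X_F]-\phi_G[X_F]\le K|U|$.
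\item[(ii)] If $G$ contains all bonds within distance $n$ of $F$, the laws of the bonds of $F$ under $\phi_G$ and $\phi^0$ differ in total variation by at most $K|F|e^{-cn}$.
\item[(iii)] Under $\phi^0$, two bonds at distance $n$ have covariance at most $Ke^{-cn}$.
\end{enumerate}
For (iii), work in a large box and condition on the cluster of an endpoint of the first bond.
If its radius is less than $n/2$, apply (ii) to the second bond.
The alternative has exponentially small probability.

Now let $\Lambda$ be a box of side at most $L$.
Reveal the clusters of its sites one after another, and consider the conditional expectation of $X_F$.
At each stage the unexplored graph $G$ carries the measure $\phi_G$.
If a new cluster $C$ with $|C|$ sites is found, the conditional expectation changes by
\begin{equation}
\Delta=X_F(C)+\phi_{G\setminus C}[X_F]-\phi_G[X_F],
\end{equation}
where $X_F(C)$ counts the open bonds of $C$ in $F$.
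By (i), $|\Delta|\le K|C|$.
If $C$ has radius $m$, then $|C|\le(2m+1)^2\le KL(m+1)$, and $m$ has an exponential tail by Eq.~(\ref{decay}).
Since $\Delta$ has conditional mean zero,
\begin{equation}
\phi_G[e^{t\Delta}]\le1+t^2\phi_G[\Delta^2e^{|t\Delta|}]\le1+Kt^2
\end{equation}
for $|t|\le c/L$, with $c$ sufficiently small.
There are at most $N$ steps, so for these $t$
\begin{equation}\label{concentration}
\phi_\Lambda\big[e^{t(X_F-\phi_\Lambda[X_F])}\big]\le e^{KNt^2}\le K .
\end{equation}

\subsection{Fluctuations on the torus}

Assign each bond to its left or lower endpoint.
Dividing the torus into four nearly equal boxes then divides the bonds into sets $F_1,\dots,F_4$.
Let $n_0=\lfloor L/8\rfloor$, and let $\Lambda_j$ be box $j$ enlarged by $n_0+2$ on each side.
On $\mathcal D_{n_0}$, Eq.~(\ref{domination}) applies to the clusters that meet the endpoints of $F_j$.
For any $F\subset F_j$ and any function $J\ge0$, it gives
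\begin{equation}\label{transfer}
\phi[J(X_F);\mathcal D_{n_0}]\le\phi_{\Lambda_j}[J(X_F)],
\end{equation}
where the semicolon restricts the average to the event.
By (ii), $\phi_{\Lambda_j}[X_F]=\rho|F|+o(1)$.

Equations~(\ref{concentration}) and (\ref{transfer}), with H\"older's inequality for the four sets, show that $\phi[e^{t(|\eta|-2\rho N)};\mathcal D_{n_0}]\le K$ for $|t|\le c/L$.
By duality, the same holds on $\mathcal O_{n_0}$ with $\rho$ replaced by $1-\rho$.
Let $LY'$ be the distance from $|\eta|$ to the nearer of $2\rho N$ and $2(1-\rho)N$.
The remaining configurations have probability at most $KN^3e^{-cL}$, and always $Y'\le2L$.
For sufficiently small $a'>0$ we conclude that
\begin{equation}\label{bond_tail}
\phi[e^{a'Y'}]\le K .
\end{equation}

To find the shape of the peaks, take $n=\lceil(\ln L)^2\rceil$.
Let $W$ be the union of one row and one column of sites.
Let $\mathcal D'$ be the event that all clusters meeting $W$ have diameter less than $n$.
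It contains $\mathcal D_n$.
It is disjoint from $\mathcal O_n$, because a winding cluster must meet $W$.
Hence $\phi(\mathcal D'\setminus\mathcal D_n)\to0$.

Condition on the clusters that meet $W$.
On $\mathcal D'$, the other bonds have the law $\phi_G$, where $G$ is a subgraph of the square lattice that contains every site at distance at least $n$ from $W$.
Let $F$ consist of the bonds assigned to the square of sites at distance at least $3n$ from $W$.
By (ii), the conditional law of $X_F$ is uniformly within $o(1)$ of its law under $\phi^0$.

Newman's theorem states that block sums of a translation-invariant, positively associated field with summable covariances obey the central limit theorem~\cite{Newman}.
By (iii), it applies to the number $\xi_{\mathbf x}$ of open bonds assigned to site $\mathbf x$.
Thus $(X_F-\rho|F|)/L$ becomes a centered Gaussian with variance
\begin{equation}
\chi=\sum_{\mathbf x}\operatorname{Cov}_{\phi^0}(\xi_0,\xi_{\mathbf x}).
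\end{equation}
There are only $O(nL)$ other bonds.
By Eq.~(\ref{transfer}), (ii), and (iii), their centered contribution on $\mathcal D_n$ has second moment $O(nL)=o(N)$.
With Eq.~(\ref{sectors}), we obtain
\begin{equation}\label{bond_CLT}
\phi\big[e^{it(|\eta|-2\rho N)/L};\mathcal D_n\big]\to\frac{e^{-\chi t^2/2}}{q+1}.
\end{equation}
On $\mathcal O_n$ the center is $2(1-\rho)N$ and the weight is $q/(q+1)$.

\subsection{From open bonds to the energy}

Given the spins, $|\eta|$ is binomial with parameters $M=-E\le2N$ and $p$.
The variable $\zeta=(|\eta|+pE)/L$ therefore satisfies $\langle e^{t\zeta}\rangle\le e^{t^2/4}$. Define
\begin{equation}
e_1=-2(1-\rho)/p,\qquad e_2=-2\rho/p .
\end{equation}
Then $\ell>0$, because $\rho<1/2$.
Since $Y\le(Y'+|\zeta|)/p$, Eq.~(\ref{bond_tail}) and the Schwarz inequality give Eq.~(\ref{T2}).

The events $\mathcal D_n$ and $\{pM<N\}$ differ by a set of vanishing probability, so we may use the second in Eq.~(\ref{bond_CLT}).
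On this event $E/N\to e_2$ in probability.
The characteristic function of $\zeta$, given the spins, therefore tends to the constant $\exp[p(1-p)e_2t^2/2]$ and can be divided out.
The same argument applies to the ordered phase.
It follows that $(E-E_i)/L$ is asymptotically a centered Gaussian in phase $i$, with weights $w_1=q/(q+1)$ and $w_2=1/(q+1)$ and variances
\begin{equation}
s_i^2=\frac{\chi+p(1-p)e_i}{p^2}.
\end{equation}

Finally, Fourier inversion and Eq.~(\ref{char}) give
\begin{equation}
P_C(E)\le\frac KL,\qquad|P_C(E+h)-P_C(E)|\le\frac KN .
\end{equation}
The first bound excludes $s_i=0$.
The second shows that $LP_C$ is uniformly Lipschitz as a function of $E/L$.
Weak convergence therefore implies uniform convergence near each peak, and $LP_C$ is uniformly small in the tails, where the total probability is small.
This is Eq.~(\ref{T1}), and Result~\ref{potts} is proved.

\subsection{Other temperatures}
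\label{section_away}

For any $q\ge2$ and $\beta<\beta_c$, the probability of a connection from the center of a box to its boundary decays exponentially, even with wired boundary conditions~\cite{DRT}.
This gives Eq.~(\ref{decay}) and $\phi(\mathcal D_n)\ge1-KNe^{-cn}$ directly.
The last three subsections then apply with $\mathcal D_n$ alone, and give a single peak with $\sigma^2$ proportional to $N$.

For $\beta>\beta_c$ we apply the same bond estimates to $\eta^*$.
By Euler's formula, its law is a high-temperature torus measure multiplied by a bounded factor.
That factor is constant when all clusters of $\eta^*$ are small.

\section{Conclusions}

We have found the reservoir sizes that are necessary and sufficient for the canonical distribution in every case studied in Ref.~\cite{GMS}.
They are collected in Table~\ref{table_summary}.

\begin{table}[htb]
\caption{Conditions for $D_{\min}\to0$, and the order of $\delta$ when they hold and $E_T$ is chosen as in Results~\ref{single} and \ref{double}.}
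\begin{center}
\begin{tabular}{l|c|c}
System&Condition&$N_E\,\delta$\\
\hline
Away from a transition&$N_E\gg N$&$N^{3/4}$\\
Ising, $\beta_c$&$N_E\gg N\ln N$&$(N\ln N)^{3/4}$\\
Potts, $q\ge5$, $\beta_c$&$N_E\gg N^{3/2}$&$N^{5/4}$
\end{tabular}
\end{center}
\label{table_summary}
\end{table}

At a first-order transition, the exponent $3/2$ is attained by tuning the total energy to balance the two phases.
With three coexisting energies no such tuning is possible, and the exponent rises to $2$.

These conditions concern the full state of the system.
Local observables and the entropy per particle may be close to their canonical values with much smaller reservoirs.

Two cases remain open.
We have not treated the critical points for $q=3$ and $q=4$.
Also, when $N_E$ is a fixed multiple of $N^{3/2}$, there may be a bounded range of multiples for which Eq.~(\ref{crossover}) is established only as a lower bound.
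Neither affects the conditions in Table~\ref{table_summary}.

\end{document}
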